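\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Endpoint estimates of wave operators]{A short proof of the endpoint theorems for wave operators of fourth-order Schr\"odinger operators in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\R^3$, where $V$ is real and $|V(x)|\lesssim\jp{x}^{-\mu}$. Suppose that zero is a regular point of $H$ and that there are no positive eigenvalues. Mizutani, Wan and Yao proved that the wave operators and their adjoints are of weak type $(1,1)$ if $\mu>11$, and are unbounded on $L^1$ and $L^\infty$ if $V$ has compact support. We deduce both theorems, for every $\mu>9$, from one formula for the kernel of the wave operator. The proof covers all energies and does not expand the resolvent into separate terms. Beyond standard stationary scattering theory, it quotes only the weak $(1,1)$ inequality for the Hilbert transform on the line.
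\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Consider $H=\Delta^2+V$ on $L^2(\R^3)$, with a real potential such that $|V(x)|\lesssim\jp{x}^{-\mu}$, where $\jp{x}=(1+|x|^2)^{1/2}$. For $\mu>1$ the \emph{wave operators}
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}
\]
exist and are complete \cite{Agmon,Kuroda}. Because $f(H)P_{\rm ac}(H)=W_\pm f(\Delta^2)W_\pm^*$, their mapping properties determine which estimates can be transferred from $\Delta^2$ to $H$.

Zero is called a \emph{regular point} of $H$ if no nonzero distributional solution of $H\psi=0$ belongs to $\bigcap_{\tau>3/2}\jp{x}^{\tau}L^2(\R^3)$. In particular there is then no nonzero bounded solution, and so $V\not\equiv0$. In the regular case, for $\mu>9$ and in the absence of positive eigenvalues, Goldberg and Green \cite{GG} showed that $W_\pm$ are bounded on $L^p$ for $1<p<\infty$. The endpoints were treated by Mizutani, Wan and Yao \cite{MWY}. Our purpose is to give a short proof of their two theorems, in the following stronger form.

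\begin{theorem}\label{thm:unbounded}
Let $\mu>9$. Suppose that zero is a regular point of $H$ and that $H$ has no positive eigenvalue. Then none of the four operators $W_\pm,W_\pm^*$ is bounded on $L^1(\R^3)$, and none is bounded on $L^\infty(\R^3)$.
\end{theorem}

\begin{theorem}\label{thm:weak}
Under the same assumptions, each $W\in\{W_\pm,W_\pm^*\}$ satisfies
\[
\big|\{x\in\R^3:\ |Wf(x)|\ge t\}\big|\lesssim t^{-1}\|f\|_{L^1},\qquad t>0,\quad f\in L^1\cap L^2,
\]
and therefore extends to a bounded operator from $L^1(\R^3)$ to $L^{1,\infty}(\R^3)$.
\end{theorem}

\begin{remark}
In \cite{MWY}, Theorem \ref{thm:unbounded} is proved for compactly supported $V$ and Theorem \ref{thm:weak} for $\mu>11$. No result of \cite{GG} or \cite{MWY} is used below. Marcinkiewicz interpolation with the $L^2$ bound, followed by duality, thus also gives another proof of the Goldberg--Green theorem under its original hypotheses.
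\end{remark}

\subsection{Further background}
The $L^p$ theory of wave operators for $-\Delta+V$ goes back to Yajima \cite{Yajima}. The failure of the endpoint bounds in the regular case was recently proved by Huang and Yao \cite{HY} in dimension one and by Cheng, Miao and Yao \cite{CMY} in dimension two. The latter paper also contains weak $(1,1)$ estimates.

For $\Delta^2+V$ on $\R^3$, zero resonances are studied in \cite{MWYres}. Cheng, Soffer, Wu and Yao treat $(-\Delta)^m+V$ in low odd dimensions in \cite{CSWY}, and in low even dimensions in \cite{CSWYeven}. In our setting the main theorem of \cite{CSWY} gives the range $1<p<\infty$, and that paper refers to \cite{MWY} for the endpoints. We know of no earlier proof of the two endpoint theorems other than the one in \cite{MWY}.

\subsection{The ideas of the proof}
The stationary formula expresses $W_-$ through the inverse $\Gamma(\lambda)$ of a Birman--Schwinger operator. In \cite{MWY}, the high energy part is quoted from \cite{GG}, and $\Gamma(\lambda)$ is expanded at zero into six terms, which fall into three classes with different estimates. The weak bound then rests on weighted inequalities and Calder\'on--Zygmund theory on a space of homogeneous type. The counterexamples require a second formula for the singular term.

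We show directly that, up to an $L^1$- and $L^\infty$-bounded kernel and a term $O((|x|+|y|)^{-3})$, the kernel of $W_--I$ is a nonzero multiple of
\begin{equation}\label{eq:S}
S(x,y)=\frac{\chi_\Omega(x,y)}{|x|\,|y|\,\big(1-i(|x|-|y|)\big)},\qquad
\Omega=\big\{(x,y):\ \tfrac12|x|\le|y|\le2|x|\big\}.
\end{equation}
Three observations keep the argument short.

First, apart from derivative bounds, only two facts about $\Gamma$ matter. With $v=|V|^{1/2}$, they are
\[
\Gamma(0)v=0,\qquad \int v\,\Gamma'(0)v\,dx=\frac{8\pi}{1+i}.
\]
Both can be read off from a $2\times2$ operator matrix that has no singularity at $\lambda=0$.

Second, once an explicit first Born term is removed, the whole kernel is an alternating sum of four Laplace integrals. The first identity forces the four integrands to have the same value and the same derivative at zero. Two integrations by parts then give the formula, with no dyadic decomposition in $\lambda$.

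Third, this one formula gives both theorems. On each dyadic shell, $S$ is essentially a one-dimensional Cauchy kernel, so the classical weak $(1,1)$ inequality applies. On a shell of radius $R$ it has mass of order $\log R$, whereas the errors have bounded mass there. It is therefore unnecessary to decide whether the errors are bounded on $L^1$.

Several ingredients are borrowed. The stationary framework and the appearance of a Hilbert transform come from \cite{GG,MWY}. Splitting into four exponentials, extracting the phases $|x|\pm|y|$ and integrating by parts twice is how \cite[Section 4]{MWY} treats the rank-one term of the expansion; here it is applied to the unexpanded inverse. The region $\Omega$ is used in \cite{MWY,CSWY}, and \cite{CSWY} also writes the kernel as an $L^2$ pairing. The operator matrix is a Grushin problem; see \cite{SZ}, and \cite{Aafarani} for a use at a threshold. Localizing a singular integral to dyadic shells is a classical device for power weights; see \cite{SW}.

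\subsection{Some notation}
\begin{itemize}
\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ may depend on $V$ and on fixed exponents.
\item $(f,g)=\int_{\R^3}fg\,dx$ is the \emph{bilinear} pairing. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm.
\item For $x,y\in\R^3$ we write $r=|x|$ and $s=|y|$.
\item $T_K$ is the operator with kernel $K$. The kernel is \emph{admissible} if
\[
\sup_x\int|K(x,y)|\,dy+\sup_y\int|K(x,y)|\,dx<\infty.
\]
It is \emph{negligible} if it is the sum of an admissible kernel and a kernel that is $O((r+s)^{-3})$.
\item Since $\mu>9$, we can fix $\sigma\in(0,1)$ with $\mu>11-2\sigma$. Then $\jp{x}^{4-\sigma}v\in L^2$.
\end{itemize}

\section{Two integrals related to the wave operators}

We begin with the operators that appear in the final formula.

\begin{proposition}\label{prop:weak}
If $K=S$, or if $K$ is negligible, then $T_K$ is bounded from $L^1(\R^3)$ to $L^{1,\infty}(\R^3)$.
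\end{proposition}

\begin{proof}
An admissible kernel gives a bounded operator on $L^1$. If $K=O(r^{-3})$, then $|T_Kf(x)|\lesssim|x|^{-3}\|f\|_{L^1}$, and $|x|^{-3}\in L^{1,\infty}(\R^3)$. This settles the negligible case.

Let $b(\tau)=(1-i\tau)^{-1}$. Then $b=\pi(P+i\mathcal HP)$, where $P(\tau)=\pi^{-1}(1+\tau^2)^{-1}$ and $\mathcal H$ is the Hilbert transform. By Kolmogorov's theorem $\mathcal H$ maps $L^1(\R)$ boundedly to $L^{1,\infty}(\R)$ (see \cite[Chapter 5]{Grafakos}), and hence so does convolution with $b$.

For $f\in L^1(\R^3)$ and $k\in\Z$, put $I_k=[2^{k-1},2^{k+2}]$ and
\[
g_k(s)=\chi_{I_k}(s)\,s\int_{\mathbb S^2}f(s\omega)\,d\omega,
\qquad\text{so that}\qquad \sum_k2^k\|g_k\|_{L^1(\R)}\lesssim\|f\|_{L^1}.
\]
Let $2^k\le r<2^{k+1}$. Then $[r/2,2r]\subset I_k$, and on the rest of $I_k$ we have $s\ge r/4$ and $|r-s|\ge r/2$. Consequently
\[
|T_Sf(x)|\le2^{-k}|(b*g_k)(r)|+8r^{-3}\|f\|_{L^1}.
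\]
The last term has already been treated. The part of the shell $2^k\le|x|<2^{k+1}$ on which the first term exceeds $t$ has measure
\[
\lesssim4^k\big|\{r\in\R:\ |(b*g_k)(r)|>2^kt\}\big|\lesssim t^{-1}2^k\|g_k\|_{L^1(\R)}.
\]
Summing over $k$ finishes the proof.
\end{proof}

The next lemma contains all the integration by parts in the paper. Note that the amplitude $A$ may grow when $\re z>0$.

\begin{lemma}\label{lem:laplace}
Let $\re z\ge0$, $w=1+z$ and $J(\lambda)=e^{-\lambda z}A(\lambda)$, where $A\in C^2([0,\infty))\cap C^3((0,\infty))$ satisfies
\[
|A^{(j)}(0)|\le N\quad(0\le j\le2),\qquad
|e^{-\lambda z}A^{(j)}(\lambda)|\le N\lambda^{-\sigma}\quad(0\le j\le3,\ \lambda>0).
\]
Then, with an implicit constant depending only on $\sigma$,
\[
\int_0^\infty\big(J(\lambda)-J(0)e^{-\lambda}\big)\frac{d\lambda}{\lambda}
=J(0)(1-\log w)+\frac{J'(0)}{w}+O\Big(\frac{N}{|w|^2}\Big).
\]
\end{lemma}

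\begin{proof}
The function $D(\lambda)=A(\lambda)-A(0)e^{-\lambda}$ vanishes at zero and satisfies the hypotheses on $A$ with $2N$ in place of $N$. Set
\[
B(\lambda)=\frac{D(\lambda)}{\lambda}=\int_0^1D'(\theta\lambda)\,d\theta.
\]
Differentiate the quotient when $\lambda\ge1$ and the integral when $\lambda\le1$. Since $|e^{-\lambda z}|\le|e^{-\theta\lambda z}|$, we obtain
\[
|e^{-\lambda z}B^{(j)}(\lambda)|\lesssim N\lambda^{-\sigma}(1+\lambda)^{-1}\quad(0\le j\le2),
\qquad |B(0)|+|B'(0)|\lesssim N.
\]
The first bound is integrable on $(0,\infty)$. Writing $e^{-\lambda z}B=e^{-\lambda w}(e^\lambda B)$ and integrating by parts twice gives
\begin{align*}
\int_0^\infty e^{-\lambda z}B\,d\lambda
&=\frac{B(0)}{w}+\frac1{w^2}\Big(B(0)+B'(0)+\int_0^\infty e^{-\lambda z}(B+2B'+B'')\,d\lambda\Big)\\
&=\frac{B(0)}{w}+O(N|w|^{-2}).
\end{align*}
Here $B(0)=A'(0)+A(0)=J'(0)+wJ(0)$ and $e^{-\lambda z}B=(J-J(0)e^{-\lambda w})/\lambda$. It remains to add $J(0)$ times Frullani's integral $\int_0^\infty(e^{-\lambda w}-e^{-\lambda})\lambda^{-1}d\lambda=-\log w$.
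\end{proof}

\section{Stationary formula and the resolvent at zero}

The hypotheses of Theorem \ref{thm:unbounded} are in force from now on.

\subsection{The stationary formula}
For $\lambda>0$ the free resolvents $R_0^\pm(\lambda^4)=(\Delta^2-\lambda^4\mp i0)^{-1}$ have the kernels
\begin{equation}\label{eq:free}
R_0^\pm(\lambda^4)(x,y)=\frac{e^{\pm i\lambda\rho}-e^{-\lambda\rho}}{8\pi\lambda^2\rho},\qquad\rho=|x-y|.
\end{equation}
Let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, and put $M(\lambda)=U+vR_0^+(\lambda^4)v$. We use the following standard facts of short-range scattering theory \cite{Agmon,Kuroda}. Since $H$ has no positive eigenvalue, $M(\lambda)$ has a bounded inverse $\Gamma(\lambda)$ on $L^2$ for every $\lambda>0$, and
\begin{equation}\label{eq:stationary}
(W_-f,g)=(f,g)-\frac2{\pi i}\int_0^\infty\lambda^3
\Big(\Gamma(\lambda)v(R_0^+-R_0^-)(\lambda^4)f,\ vR_0^+(\lambda^4)g\Big)\,d\lambda
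\end{equation}
for $f,g\in C_0^\infty(\R^3)$. Moreover $W_+f=\overline{W_-\bar f}$, because $V$ is real.

\subsection{The inverse of $M(\lambda)$}
Put $\kappa=8\pi/(1+i)$.

\begin{lemma}\label{lem:inverse}
In operator norm, $\Gamma$ extends to a function in $C^2([0,\infty))\cap C^3((0,\infty))$, and
\begin{equation}\label{eq:Gamma-bound}
\big\|\partial_\lambda^j(\Gamma(\lambda)-U)\big\|\lesssim\lambda^{-\sigma},\qquad\lambda>0,\quad0\le j\le3.
\end{equation}
Each $\Gamma(\lambda)$ is symmetric for the pairing $(\cdot,\cdot)$, and
\begin{equation}\label{eq:two}
\Gamma(0)v=0,\qquad(\Gamma'(0)v,v)=\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The entire function $F(t)=(e^{it}-e^{-t})/t$ satisfies $F(0)=1+i$, $F'(0)=-1$ and $|F^{(j)}(t)|\le C_j\jp{t}^{-1}$ for $t\ge0$. By \eqref{eq:free},
\[
R_0^+(\lambda^4)(x,y)=\frac{F(\lambda\rho)}{8\pi\lambda}=\frac1{\kappa\lambda}+G_\lambda(x,y),
\qquad G_\lambda(x,y)=\frac{\rho}{8\pi}\int_0^1F'(\theta\lambda\rho)\,d\theta.
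\]
We have $|\partial_\lambda^jG_\lambda|\lesssim\rho^{j+1}$ for $j\le2$ and $|\partial_\lambda^3G_\lambda|\lesssim\lambda^{-\sigma}\rho^{4-\sigma}$. Since $\jp{x}^{4-\sigma}v\in L^2$, dominated convergence in the Hilbert--Schmidt norm shows that
\[
\mathcal M(\lambda)=
\begin{pmatrix}U+vT_{G_\lambda}v&v\\(\,\cdot\,,v)&-\kappa\lambda\end{pmatrix}
\quad\text{on }L^2\oplus\C
\]
belongs to $C^2([0,\infty))\cap C^3((0,\infty))$, with $\|\mathcal M'''(\lambda)\|\lesssim\lambda^{-\sigma}$. It is a compact perturbation of $U\oplus1$, so it is invertible whenever it is injective.

For $\lambda>0$, the equation $\mathcal M(\lambda)(\phi\oplus c)=f\oplus0$ is equivalent to
\begin{equation}\label{eq:schur}
(\phi,v)=\kappa\lambda c,\qquad M(\lambda)\phi=f.
\end{equation}
Hence $\mathcal M(\lambda)$ is invertible, and the upper left entry of its inverse is $\Gamma(\lambda)$.

Suppose next that $\mathcal M(0)(\phi\oplus c)=0$. The second row says that $\int v\phi=0$. Therefore
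\[
\psi(x):=c+T_{G_0}(v\phi)(x)=c-\frac1{8\pi}\int\big(|x-u|-|x|\big)v(u)\phi(u)\,du
\]
is bounded. The first row says that $\phi=-Uv\psi$. As $-|x|/8\pi$ is a fundamental solution of $\Delta^2$, we get $\Delta^2\psi=v\phi=-V\psi$. Regularity of zero gives $\psi=0$, hence $\phi=0$, and hence $c=0$.

Thus $\mathcal M(\lambda)^{-1}$ exists for all $\lambda\ge0$. By the rule for differentiating an inverse, it has the same smoothness as $\mathcal M$, and its third derivative is $O(\lambda^{-\sigma})$ on $(0,1]$. This gives the extension of $\Gamma$ and proves \eqref{eq:Gamma-bound} for $\lambda\le1$. The symmetry of $\Gamma$ is inherited from that of $M$.

Write $\mathcal M(\lambda)^{-1}(v\oplus0)=\Gamma(\lambda)v\oplus c(\lambda)$. Since $\mathcal M(0)(0\oplus1)=v\oplus0$, we have $\Gamma(0)v=0$ and $c(0)=1$. By \eqref{eq:schur}, $(\Gamma(\lambda)v,v)=\kappa\lambda c(\lambda)$, and \eqref{eq:two} follows.

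Finally, let $\lambda\ge1$ and $j\le3$. Then $|\partial_\lambda^j(F(\lambda\rho)/\lambda)|\lesssim\lambda^{-1}\jp{\rho}^3$, so $\|\partial_\lambda^j(M-U)\|\lesssim\lambda^{-1}$. In particular $M(\lambda)\to U$ as $\lambda\to\infty$, and $\Gamma$ is bounded. The identities $\Gamma-U=-\Gamma(M-U)U$ and $\Gamma'=-\Gamma M'\Gamma$ now give $\|\partial_\lambda^j(\Gamma-U)\|\lesssim\lambda^{-1}$.
\end{proof}

We shall apply $\Gamma$ to the functions
\[
n_x(u)=\frac{v(u)}{|x-u|}.
\]

\begin{lemma}\label{lem:pq}
We have $\|\jp{\cdot}^3n_x\|\lesssim\jp{r}^{-1}$. Moreover, if
\[
p=(\Gamma(0)n_y,n_x),\qquad q=(\Gamma'(0)n_y,n_x),\qquad N=\jp{r}^{-1}\jp{s}^{-1},
\]
then
\begin{equation}\label{eq:pq}
rs\,|p|\lesssim N,\qquad|q|\lesssim N,\qquad|rs\,q-\kappa|\lesssim\jp{r}^{-1}+\jp{s}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
In the integral $\int\jp{u}^{6-\mu}|x-u|^{-2}du$, the region $|x-u|\ge\jp{r}/2$ contributes $O(\jp{r}^{-2})$, because $\mu>9$. On the complement $\jp{u}\ge\jp{r}/2$, so it contributes $O(\jp{r}^{7-\mu})$, which is smaller. This proves the first claim and the bound on $q$. Since $\big|r-|x-u|\big|\le|u|$, it also gives
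\[
\|rn_x-v\|\lesssim\jp{r}^{-1}.
\]
The other two bounds follow, because \eqref{eq:two} and the symmetry of $\Gamma(0)$ imply
\begin{align*}
rs\,p&=\big(\Gamma(0)(sn_y-v),\,rn_x-v\big),\\
rs\,q-\kappa&=\big(\Gamma'(0)(sn_y-v),\,rn_x\big)+\big(\Gamma'(0)v,\,rn_x-v\big).\qedhere
\end{align*}
\end{proof}

\section{The proof of Theorem \ref{thm:weak}}

Both main theorems are consequences of the following formula.

\begin{theorem}\label{thm:kernel}
There is a negligible kernel $E$ such that
\begin{equation}\label{eq:structure}
W_-f=f-\frac{1+i}{8\pi^2}\,T_Sf+T_Ef
\end{equation}
for every bounded, compactly supported $f$.
\end{theorem}

For a quantity $X_{\alpha,\beta}$ indexed by $\alpha\in\{-i,1\}$ and $\beta\in\{-i,i\}$, write
\[
\Sigma X=X_{-i,-i}-X_{-i,i}-X_{1,-i}+X_{1,i}.
\]
Thus $\Sigma e^{-\lambda(\alpha r+\beta s)}=(e^{i\lambda r}-e^{-\lambda r})(e^{i\lambda s}-e^{-i\lambda s})$. Note that $\Sigma X=0$ if $X$ is independent of $\alpha$ or of $\beta$, and that
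\begin{equation}\label{eq:phase}
\re(\alpha r+\beta s)\ge0,\qquad|\alpha r+\beta s|\ge|r-s|\qquad\text{for all }r,s\ge0.
\end{equation}

We remove the limit of $\Gamma$ at infinity by writing
\[
\Gamma(\lambda)=\Gamma_1(\lambda)+\Gamma_2(\lambda),\qquad\Gamma_2(\lambda)=(1-e^{-\lambda})^3U.
\]
By Lemma \ref{lem:inverse}, $\Gamma_1$ is bounded, $\|\Gamma_1^{(j)}(\lambda)\|\lesssim\lambda^{-\sigma}$ for $j\le3$, and $\Gamma_1^{(j)}(0)=\Gamma^{(j)}(0)$ for $j\le2$.

The integrand in \eqref{eq:stationary} is $O(\min\{\lambda,\lambda^{-3}\})$. Indeed, the kernels \eqref{eq:free} are $O(\lambda^{-1})$, and $(R_0^+-R_0^-)f=\lambda^{-4}(R_0^+-R_0^-)\Delta^2f$. We may therefore insert a factor $e^{-\varepsilon\lambda}$ and let $\varepsilon\downarrow0$. By \eqref{eq:free} and Fubini's theorem,
\begin{equation}\label{eq:split}
(W_-f,g)=(f,g)-\frac1{32\pi^3i}\lim_{\varepsilon\downarrow0}\big(T_{K_1^\varepsilon}f+T_{K_2^\varepsilon}f,\ g\big),\qquad f,g\in C_0^\infty,
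\end{equation}
where
\begin{equation}\label{eq:K}
K_\ell^\varepsilon(x,y)=\int_0^\infty e^{-\varepsilon\lambda}\,
\Sigma\Big(\Gamma_\ell(\lambda)e^{-\beta\lambda|y-\cdot|}n_y,\ e^{-\alpha\lambda|x-\cdot|}n_x\Big)\frac{d\lambda}{\lambda}.
\end{equation}

\begin{proposition}\label{prop:main}
As $\varepsilon\downarrow0$, $K_1^\varepsilon$ converges uniformly to a kernel $K_1$ such that $K_1+\kappa S$ is negligible.
\end{proposition}

\begin{proof}
Let $J=J_{\alpha,\beta}(\lambda)$ be the pairing in \eqref{eq:K} with $\ell=1$. Then
\[
\Sigma J=\Big(\Gamma_1(\lambda)(e^{i\lambda|y-\cdot|}-e^{-i\lambda|y-\cdot|})n_y,\ (e^{i\lambda|x-\cdot|}-e^{-\lambda|x-\cdot|})n_x\Big)
\]
is $O(\min\{\lambda^2,\lambda^{-\sigma}\})$ uniformly in $x$ and $y$. So $K_1^\varepsilon$ converges uniformly to $K_1=\int_0^\infty\Sigma J\,d\lambda/\lambda$.

Put $z=\alpha r+\beta s$ and $w=1+z$. We apply Lemma \ref{lem:laplace} to
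\[
A(\lambda)=e^{\lambda z}J(\lambda)=\Big(\Gamma_1(\lambda)e^{\beta\lambda(s-|y-\cdot|)}n_y,\ e^{\alpha\lambda(r-|x-\cdot|)}n_x\Big).
\]
We have
\[
\big|e^{-\alpha\lambda r}\,\partial_\lambda^je^{\alpha\lambda(r-|x-u|)}\big|\le|u|^j,
\]
and likewise for $\beta$ and $y$. By Leibniz's rule and Lemma \ref{lem:pq}, the hypotheses of Lemma \ref{lem:laplace} hold with a constant multiple of $N=\jp{r}^{-1}\jp{s}^{-1}$. Since $|x-\cdot|\,n_x=v$, the symmetry of $\Gamma(0)$ and \eqref{eq:two} give
\[
J(0)=p,\qquad J'(0)=q-\beta(\Gamma(0)v,n_x)-\alpha(\Gamma(0)n_y,v)=q.
\]
Neither value depends on $(\alpha,\beta)$. Set $d=\jp{r-s}$, so that $|w|\ge d$ by \eqref{eq:phase}. Applying $\Sigma$ to the conclusion of Lemma \ref{lem:laplace}, we obtain
\begin{equation}\label{eq:K1}
K_1=-p\,\Sigma\log w+q\,\Sigma w^{-1}+O(Nd^{-2}).
\end{equation}

Both sums in \eqref{eq:K1} vanish if $r=0$ or $s=0$. Let the smaller of $r,s$ increase from zero to its actual value. The bound $|w|\ge d$ holds along the way, so
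\[
|\Sigma\log w|\le4\min\{r,s\}\,d^{-1},\qquad|\Sigma w^{-1}|\le4\min\{r,s\}\,d^{-2}.
\]
Since $\min\{r,s\}\le2rs/(r+s)$ and $rsN\le1$, it follows from \eqref{eq:pq} that
\begin{equation}\label{eq:terms}
|p\,\Sigma\log w|\lesssim\frac{N}{(r+s)\,d},\qquad|q\,\Sigma w^{-1}|\lesssim\frac1{(r+s)\,d^2}.
\end{equation}

\smallskip
\noindent\emph{Case (i): $(x,y)\notin\Omega$.} Here $d\ge(r+s)/3$, and $N\le(r+s)^{-1}$ holds always. Hence all three terms of \eqref{eq:K1} are $O((r+s)^{-3})$, while $S=0$.

\smallskip
\noindent\emph{Case (ii): $(x,y)\in\Omega$.} Here $N\le(rs)^{-1}\lesssim(r+s)^{-2}$. The first term of \eqref{eq:K1} is thus $O((r+s)^{-3})$ by \eqref{eq:terms}. The last term is admissible on $\Omega$, because $\chi_\Omega Nd^{-2}$ is symmetric and
\[
\int\chi_\Omega Nd^{-2}\,dx\le4\pi\int_{s/2}^{2s}\frac{r^2\,dr}{rs\,\jp{r-s}^2}\lesssim1.
\]
In the middle term, $|w|\ge(r^2+s^2)^{1/2}$ unless $(\alpha,\beta)=(-i,i)$. Also $q=\kappa/(rs)+O((r+s)^{-3})$ by \eqref{eq:pq}. Therefore
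\[
q\,\Sigma w^{-1}=-\frac{q}{1-i(r-s)}+O\big((r+s)^{-3}\big)=-\kappa S+O\big((r+s)^{-3}\big).\qedhere
\]
\end{proof}

The remaining term can be computed explicitly.

\begin{proposition}\label{prop:born}
As $\varepsilon\downarrow0$, $K_2^\varepsilon$ converges in $L^1_{\rm loc}(\R^6)$ to an admissible kernel $K_2$.
\end{proposition}

\begin{proof}
Since $1-e^{-\lambda}=\lambda\int_0^1e^{-\lambda t}dt$, we have for $\re z>0$
\[
h(z):=\int_0^\infty e^{-\lambda z}(1-e^{-\lambda})^3\frac{d\lambda}{\lambda}
=\int_{[0,1]^3}\frac{2\,dt}{(z+t_1+t_2+t_3)^3}.
\]
Now $|z+t_1+t_2+t_3|\ge\max\{|z|,|t|\}$, and $|t|^{-5/2}$ is integrable on the cube. So $h$ extends continuously to $\{\re z\ge0,\ z\ne0\}$, and $|h(z)|\lesssim\eta(|z|)$ with $\eta(\tau)=\min\{|\tau|^{-1/2},|\tau|^{-3}\}$. By \eqref{eq:K},
\[
K_2^\varepsilon(x,y)=\int\frac{V(u)}{|x-u|\,|y-u|}\,\Sigma h\big(\varepsilon+\alpha|x-u|+\beta|y-u|\big)\,du.
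\]
By \eqref{eq:phase}, the integrand is bounded, uniformly in $\varepsilon$, by a multiple of
\[
\Psi(x,y,u)=\frac{|V(u)|\,\eta(|x-u|-|y-u|)}{|x-u|\,|y-u|}.
\]
As $(1+|\tau|)\eta(\tau)\in L^1(\R)$, polar coordinates centered at $u$ give
\begin{align*}
\iint\Psi\,dx\,du&=4\pi\int\frac{|V(u)|}{|y-u|}\int_0^\infty\rho\,\eta(\rho-|y-u|)\,d\rho\,du\\
&\lesssim\int|V(u)|\Big(1+\frac1{|y-u|}\Big)du\lesssim1
\end{align*}
uniformly in $y$. The same holds with $x$ and $y$ interchanged. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Insert Propositions \ref{prop:main} and \ref{prop:born} into \eqref{eq:split}, and note that $\kappa/(32\pi^3i)=-(1+i)/(8\pi^2)$. This proves \eqref{eq:structure} for $f\in C_0^\infty$. Since $S,E\in L^1_{\rm loc}(\R^6)$ and $W_-$ is bounded on $L^2$, mollification extends the identity to bounded, compactly supported $f$.
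\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We have $\overline{S(y,x)}=S(x,y)$, and the kernel $E^*(x,y)=\overline{E(y,x)}$ is negligible. Hence, for bounded, compactly supported $f$,
\begin{equation}\label{eq:adjoint}
W_-^*f=f-\frac{1-i}{8\pi^2}\,T_Sf+T_{E^*}f.
\end{equation}
For these $f$, Proposition \ref{prop:weak} gives the weak estimate for $W_-$ and $W_-^*$. It extends to $f\in L^1\cap L^2$ by approximation in both norms, since convergence in $L^2$ implies convergence in measure. Complex conjugation gives the result for $W_+$ and $W_+^*$.
\end{proof}

\section{The proof of Theorem \ref{thm:unbounded}}

For $R>3$, let $f_R$ be the indicator function of $\{R-1\le|y|\le R\}$ divided by the volume of this shell, and let $g_R$ be the indicator function of $\{R+1\le|x|\le2R-2\}$. Then $\|f_R\|_{L^1}=\|g_R\|_{L^\infty}=1$ and $(f_R,g_R)=0$.

Where $g_R(x)f_R(y)\ne0$, we have $(x,y)\in\Omega$ and $1\le r-s\le r-R+1$. At such points
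\[
\im S(x,y)=\frac{r-s}{rs\,(1+(r-s)^2)}\ge\frac1{2r^2(r-R+1)},
\]
and consequently
\[
|(T_Sf_R,g_R)|\ge2\pi\int_{R+1}^{2R-2}\frac{dr}{r-R+1}=2\pi\log\frac{R-1}2.
\]
On the other hand, every negligible kernel $K$ satisfies
\[
|(T_Kf_R,g_R)|\lesssim1+\int_{R\le|x|\le2R}|x|^{-3}\,dx\lesssim1.
\]
By \eqref{eq:structure}, \eqref{eq:adjoint} and complex conjugation, each $W\in\{W_\pm,W_\pm^*\}$ therefore obeys
\[
\min\big\{\|Wf_R\|_{L^1},\ \|W^*g_R\|_{L^\infty}\big\}\ge|(Wf_R,g_R)|\ge\frac{\sqrt2}{4\pi}\log R-C,
\]
with $C$ independent of $R$. The family $\{W_\pm,W_\pm^*\}$ is closed under taking adjoints, so letting $R\to\infty$ proves the theorem.\qed

\end{document}
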